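\documentclass{amsart}
\usepackage{amssymb,mathrsfs}

\def\Z{\mathbb Z} \def\Q{\mathbb Q} \def\R{\mathbb R} \def\C{\mathbb C}
\def\N{\mathrm N}
\def\sF{\mathscr F} \def\sA{\mathscr A}
\def\cD{\mathcal D} \def\cE{\mathcal E} \def\cM{\mathcal M}
\def\eps{\varepsilon} \def\ring{\Z[\omega]}
\def\le{\leqslant} \def\ge{\geqslant}
\newcommand{\phat}{\widehat\phi}
\newcommand{\ec}{\check e}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\cond}{cond}
\numberwithin{equation}{section}

\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{conjecture}[lem]{Conjecture}
\theoremstyle{definition}
\newtheorem{rem}[lem]{Remark}

\begin{document}

\title[One-level density for cubic $L$-functions]{One-level density for cubic $L$-functions without metaplectic forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

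\begin{abstract}
David and G\"ulo\u{g}lu proved, under GRH, that the low-lying zeros of the $L$-functions of the cubic symbols $\chi_n$, with $n\equiv 1 \bmod 9$ a square-free Eisenstein integer, have unitary one-level density for Fourier support in $(-13/11,13/11)$. Their argument rests on the Kubota--Patterson theory of Gauss sums and on Heath-Brown's cubic large sieve. We give a short proof which needs neither and which allows support in $(-6/5,6/5)$. Once a small prime has been split off from the conductor, the Type I and Type II sums become two cases of one estimate. That estimate follows from Poisson summation, the Cauchy--Schwarz inequality and the Lindel\"of bound.
\end{abstract}

\maketitle

\section{Introduction}

Let $\sF$ be a family of primitive characters over a number field. The zeros of $L(s,\chi)$ close to $s=1/2$, as $\chi$ runs through $\sF$, are expected to behave like the eigenvalues close to $1$ of a large random matrix. To measure this, fix even Schwartz functions $\phi$ and $w$ on $\R$, with $w>0$, and put
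\begin{gather*}
Z_\phi(\chi)=\sum_{\gamma}\phi\Bigl(\frac{\gamma\log X}{2\pi}\Bigr),\qquad
\sA_\sF(X)=\sum_{\chi\in\sF}w\Bigl(\frac{\N(\cond\chi)}X\Bigr),\\
\cD(X;\phi,\sF)=\frac1{\sA_\sF(X)}\sum_{\chi\in\sF}w\Bigl(\frac{\N(\cond\chi)}X\Bigr)Z_\phi(\chi).
\end{gather*}
Here $\frac12+i\gamma$ runs over the non-trivial zeros of $L(s,\chi)$, with multiplicity. We write $\phat(t)=\int_\R\phi(x)e^{-2\pi ixt}\,dx$.

\begin{conjecture}[Katz--Sarnak \cite{KS}, unitary case]\label{conj}
If $\sF$ has unitary symmetry, then $\cD(X;\phi,\sF)\to\phat(0)$ as $X\to\infty$.
\end{conjecture}

Results of this kind are known only when the support of $\phat$ is restricted. Under GRH, the symplectic analogue for quadratic characters holds for support in $(-2,2)$, by \"Ozl\"uk and Snyder \cite{OS}. For cubic characters over $\Q$, Meisner \cite{Meisner} and Cho and Park \cite{CP} reached $(-1,1)$ under GRH, and Gao and Zhao \cite{GZ} treated shorter intervals unconditionally.

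Over $\Q(\omega)$, with $\omega=e^{2\pi i/3}$, let $\chi_n=(\frac{\cdot}{n})_3$ be the cubic residue symbol and consider the families
\begin{align*}
\sF_3&=\{\chi_{ab^2}: a,b\equiv1\bmod 3,\ ab\ne1\text{ square-free},\ ab^2\equiv1\bmod 9\},\\
\sF_3'&=\{\chi_n: n\ne1\text{ square-free},\ n\equiv 1\bmod 9\}\subset\sF_3 .
\end{align*}
David and G\"ulo\u{g}lu \cite[Theorem 1.2]{DG} proved Conjecture \ref{conj} for $\sF_3'$ with support in $(-\frac{13}{11},\frac{13}{11})$, under GRH. They apply Poisson summation over the family and bound the resulting sums of Gauss sums over primes by the method of Heath-Brown and Patterson \cite{HBP,HB}. Their Type II sums require the cubic large sieve \cite{HB}. Their Type I sums require the continuation, residues and mean values of the Dirichlet series of Gauss sums, which come from metaplectic Eisenstein series \cite{Pat}. With the same kinds of tools, David, Florea and Lal\'{\i}n \cite{DFL} obtained the support $(-\frac65,\frac65)$ over function fields.

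\subsection{Statement of the results}
We prove the theorem of David and G\"ulo\u{g}lu, with a somewhat larger support, without metaplectic forms and without the cubic large sieve.

\begin{thm}\label{thm-main}
Assume GRH for $L(s,\chi)$, $\chi\in\sF_3$. For every even Schwartz function $\phi$ with $\phat$ supported in $(-\frac65,\frac65)$, we have
\[
\lim_{X\to\infty}\cD(X;\phi,\sF_3')=\phat(0).
\]
\end{thm}

\begin{rem}
Our hypothesis is the one under which the theorem is proved in \cite{DG}. The statement printed there names only $\sF_3'$. However, the proof of \cite[Lemma 4.3]{DG} applies GRH, through \cite[Lemma 4.2]{DG}, to $\chi_{nd^2}$ for all non-cubes $nd^2\equiv1\bmod 9$ with $d$ large and square-free, and every member of $\sF_3$ induces such a character. Neither that argument nor ours works from GRH for $\sF_3'$ alone.
\end{rem}

\begin{cor}\label{cor}
Under the same hypothesis, the characters $\chi\in\sF_3'$ with $L(\frac12,\chi)\neq0$ have lower density at least $1/6$, when ordered by conductor.
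\end{cor}

The proportion in \cite{DG} is $2/13$. By mollified moments, David, de Faveri, Dunn and Stucky \cite{DDDS} have obtained $1/7$ unconditionally.

The proof has two steps. The explicit formula leads to a sum of $\Lambda(m)\chi_n(m)$ over $m$ and $n$. Since the zeros lie on the critical line, the normalized sum over $m$ has real part bounded in mean square over $n$. We may therefore change the weight on $n$ by anything that is small in mean square. In the first step we use this freedom to remove almost all of the square-free condition, and to write $n$ as a small factor times a smooth variable.

In the second step we apply Vaughan's identity to $m$ \emph{before} any Poisson summation. Both $m$ and $n$ are now products, and by cubic reciprocity the Type I and Type II sums have the same shape, with the roles of $m$ and $n$ exchanged. Proposition \ref{prop-S} bounds both. All that it uses about Gauss sums is their absolute value and their twisted multiplicativity.

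Several of the devices are borrowed. Using twisted multiplicativity to produce a bilinear form in the cubic symbol is the idea of Heath-Brown and Patterson \cite{HBP}. Creating a small prime factor by the Tur\'an--Kubilius inequality is the method of Daboussi and K\'atai \cite{Katai}; see also \cite{BSZ}. Drappeau, Pratt and Radziwi\l\l\ \cite{DPR} decompose the prime variable before averaging over a family, and an average over the dual variable is also exploited in \cite{DFL}. Lemma \ref{lem-bilinear} is the duality argument of Hal\'asz and Montgomery \cite{Mont}.

\subsection{Structure of the paper}
Section \ref{sec-cubic} lists the classical facts that we use. Section \ref{sec-main} derives Theorem \ref{thm-main} from a bound for sums over primes, Theorem \ref{thm-H}. Section \ref{sec-H} reduces that bound to Proposition \ref{prop-S}, which is proved in Section \ref{sec-S}. Corollary \ref{cor} is deduced in Section \ref{sec-nv}.

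\section{Cubic characters, their $L$-functions and their Gauss sums}\label{sec-cubic}

We assume GRH for $\sF_3$ throughout, and $X$ is large. An element of $\ring$ is \emph{primary} if it is congruent to $1$ modulo $3$. Each ideal prime to $3$ has exactly one primary generator. \emph{Variables in $\ring$ are primary unless we say otherwise}, and $\pi,q$ denote primes. The functions $\mu$ and $\Lambda$ and the convolution $*$ are taken on primary elements. We write $a\sim A$ for $A\le\N(a)<2A$, and $\eps>0$ is arbitrarily small and may change from line to line.

A \emph{weight} is a smooth function with compact support in $(0,\infty)$. Implied constants depend on a weight only through a compact interval containing its support and bounds for the weight and its derivatives. By separating real and imaginary parts, we may take $\phi$, and hence $\phat$, to be real.

\subsection{Cubic residue symbols}
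Cubic reciprocity \cite[Ch.~9]{IR} states that $\chi_n(m)=\chi_m(n)$. Both sides vanish if $(m,n)\ne1$, and $\overline{\chi_n}(m)=\chi_n(m^2)$ in all cases. Put
\[
\cM=\{n\in\ring:n\equiv1\bmod 9\},\qquad \cM^*=\{n\in\cM: n\text{ is not a cube}\}.
\]
The cube of a primary element lies in $\cM$. Hence, for $n\in\cM^*$, the character $\chi_n$ is induced by some $\chi_n^*\in\sF_3$. The family $\sF_3'$ corresponds to the square-free elements of $\cM^*$.

GRH implies the Lindel\"of bound $L(s,\chi_n^*)\ll(\N(n)|s|)^\eps$ for $\re s\ge\frac12+\eps$; see \cite[Theorem 5.19]{IK}. Removing the Euler factors at the primes dividing $3n$ and applying Perron's formula, we get
\begin{equation}\label{lindelof}
\sum_{\N(b)\le B}\chi_n(b)\ll B^{1/2+\eps}\N(n)^\eps\qquad(n\in\cM^*).
\end{equation}

\subsection{The explicit formula and sums over the family}
For $n\in\cM$ let
\[
P_\phi(n)=\frac1{\log X}\sum_m\frac{\Lambda(m)\chi_n(m)}{\N(m)^{1/2}}\,\phat\Bigl(\frac{\log\N(m)}{\log X}\Bigr).
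\]
When $\phat$ has compact support and $n\in\cM^*$ is square-free, the explicit formula \cite[Theorem 5.12]{IK} reads
\begin{equation}\label{EF}
Z_\phi(\chi_n)=\phat(0)\frac{\log\N(n)}{\log X}-2\re P_\phi(n)+O\Bigl(\frac1{\log X}\Bigr).
\end{equation}
The error term contains the gamma factor and the prime above $3$. For general $n\in\cM^*$ we apply the explicit formula to $\chi_n^*$. Its conductor divides $n$, and it differs from $\chi_n$ only at primes dividing $n$. Therefore
\begin{equation}\label{EF2}
Z_\phi(\chi_n^*)=-2\re P_\phi(n)+O\Bigl(\frac{\log\N(n)}{\log X}\Bigr)\qquad(n\in\cM^*).
\end{equation}

\begin{lem}\label{lem-count}
Let $F$ be a Schwartz function on $\R$, and let $c_F=\frac{2\pi}{81\sqrt3}\int_0^\infty F(t)\,dt$. Uniformly in $r$ and in non-cubes $m$,
\begin{align}
\sum_{n\in\cM,\ r\mid n}F(\N(n)/X)&=c_F\frac X{\N(r)}+O(1),\label{count1}\\
\sum_{n\in\cM,\ r\mid n}\chi_m(n)F(\N(n)/X)&\ll\N(m),\label{count2}\\
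\sum_{n\in\cM,\ r\mid n}|F(\N(n)/X)|\bigl(1+\log^2(\N(n)/X)\bigr)&\ll\frac X{\N(r)}.\label{count3}
\end{align}
\end{lem}

\begin{proof}
The sum of $F(\N(n)/X)$ over any residue class modulo $9t$ is $c_FX/\N(t)+O(1)$. For $\N(t)\le X$ this follows from Poisson summation, since $F(|z|^2)$ is a Schwartz function on $\C$. For $\N(t)>X$ both the sum and the main term are $O(1)$. Taking $t=r$ gives \eqref{count1}. For \eqref{count2}, split the sum into $\N(m)$ classes modulo $9rm$. The main terms cancel, because $\chi_m$ is non-principal and $n/r$ runs over all classes modulo $m$. Finally, $r$ has $O(T/\N(r))$ non-zero multiples of norm at most $T$, for every $T>0$, and this gives \eqref{count3}.
\end{proof}

Write $\mu^2(n)=\sum_{d^2\mid n}\mu(d)$, and use \eqref{count1} for $\N(d)\le X^{1/2}$ and \eqref{count3} for the other $d$. This gives
\begin{equation}\label{size}
\sA_{\sF_3'}(X)=c_wX\prod_\pi\bigl(1-\N(\pi)^{-2}\bigr)+O(X^{1/2}).
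\end{equation}
By \eqref{count3}, the first term on the right of \eqref{EF} has average $\phat(0)+O(1/\log X)$. Theorem \ref{thm-main} is thus equivalent to
\begin{equation}\label{goal}
\cE(X):=\sum_{n\in\cM^*}\mu^2(n)\,w(\N(n)/X)\re P_\phi(n)=o(X).
\end{equation}

\subsection{Gauss sums and Poisson summation}
Let $\ec(z)=\exp(2\pi i\tr(z/\sqrt{-3}))$, so that $\ring$ is self-dual for the pairing $\ec(yz)$. For a primitive character $\psi$ modulo a primary element $f$, put
\[
g(\psi)=\N(f)^{-1/2}\sum_{x\bmod f}\psi(x)\,\ec(x/f).
\]
We allow $f=1$, which is the only case in which $\psi(0)\ne0$. We have $|g(\psi)|=1$. For primitive characters $\psi,\psi'$ with coprime moduli $f,f'$, the Chinese remainder theorem gives
\begin{equation}\label{twisted}
g(\psi\psi')=\psi(f')\psi'(f)\,g(\psi)g(\psi').
\end{equation}

For a weight $V$, define $\widetilde V$ on $[0,\infty)$ by
\[
\widetilde V(|y|^2)=\frac2{81\sqrt3}\int_\C V(|u|^2)\,\ec(-uy/9)\,du,
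\]
where $du$ is Lebesgue measure. The right side is a radial Schwartz function of $y$, so
\begin{equation}\label{decay}
\Bigl(t\frac d{dt}\Bigr)^i\widetilde V(t)\ll_{i,j}(1+t)^{-j}\qquad(i,j\ge0).
\end{equation}

\begin{lem}\label{lem-poisson}
Let $\psi$ be primitive modulo $f$, let $T>0$, and suppose that $fz\equiv\nu\bmod 9$. Then
\[
\sum_{m\equiv\nu\bmod 9}\psi(m)V\Bigl(\frac{\N(m)}T\Bigr)=\frac{T\psi(9)g(\psi)}{\N(f)^{1/2}}\sum_{k\in\ring}\overline\psi(k)\,\ec\Bigl(\frac{kz}9\Bigr)\widetilde V\Bigl(\frac{T\N(k)}{\N(f)}\Bigr),
\]
where $k$ runs over all of $\ring$.
\end{lem}

\begin{proof}
Split the sum into the classes $m\equiv 9x+fz\bmod 9f$, with $x$ running modulo $f$. By Poisson summation, the class of $x$ contributes
\[
\psi(9x)\frac T{\N(f)}\sum_{k\in\ring}\ec\Bigl(\frac{kx}f+\frac{kz}9\Bigr)\widetilde V\Bigl(\frac{T\N(k)}{\N(f)}\Bigr).
\]
Since $\psi$ is primitive, $\sum_x\psi(x)\ec(kx/f)=\overline\psi(k)g(\psi)\N(f)^{1/2}$ for every $k$.
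\end{proof}

\section{Proof of Theorem \ref{thm-main}}\label{sec-main}

Fix $0<\eta\le1/20$ such that $\phat$ is supported in $[-v,v]$, where
\[
v=\tfrac65-2\eta .
\]
We shall deduce \eqref{goal} from the following estimate, which is proved in Sections \ref{sec-H} and \ref{sec-S}.

\begin{thm}\label{thm-H}
Fix $0<\delta<\eta$. Let $U,V$ be weights, let $X^{1/4}\le Y\le2X^v$, and let $\lambda_r$ be complex numbers with $|\lambda_r|\le1$, supported on $X^\delta\le\N(r)\le X^\eta$. For a function $G$ on the primary elements, put
\[
H(G)=\sum_r\lambda_r\sum_{n\in\cM,\ r\mid n}V\Bigl(\frac{\N(n)}X\Bigr)\sum_mG(m)\chi_n(m)U\Bigl(\frac{\N(m)}Y\Bigr).
\]
Then
\begin{equation}\label{Hbound}
H(\Lambda)\ll X^{1-\delta/2+\eps}\,Y^{1/2}.
\end{equation}
\end{thm}

\subsection{A mean square bound}

\begin{lem}\label{lem-L2}
We have $\sum_{n\in\cM^*}w(\N(n)/X)\,(\re P_\phi(n))^2\ll X$.
\end{lem}

\begin{proof}
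We majorize $|\phi|$ by a test function with small Fourier support. Let $J\ge0$ be an even Schwartz function with $\int_{-1}^1J=1$ and with $\widehat J$ supported in $[-\frac15,\frac15]$. Let $\phi_0$ be the convolution of $J$ with the rapidly decreasing function $x\mapsto\max_{|y-x|\le1}|\phi(y)|$. Then $\phi_0$ is an even Schwartz function, $\phi_0\ge|\phi|$ on $\R$, and $\widehat{\phi_0}$ is supported in $[-\frac15,\frac15]$.

All the $\gamma$ are real, so $|Z_\phi(\chi_n^*)|\le Z_{\phi_0}(\chi_n^*)$. Apply \eqref{EF2} to both sides. Since proper prime powers contribute $O(1)$ to $P_{\phi_0}(n)$, we obtain
\[
|\re P_\phi(n)|\le\Bigl|\sum_{\N(\pi)\le X^{1/5}}c_\pi\chi_\pi(n)\Bigr|+O\Bigl(1+\frac{\log\N(n)}{\log X}\Bigr),
\]
with coefficients $c_\pi\ll\N(\pi)^{-1/2}\log\N(\pi)/\log X$ independent of $n$. The error term is acceptable by \eqref{count3}. For the sum over $\pi$, extend the range of $n$ to $\cM$ and expand the square. The diagonal gives $O(X\sum|c_\pi|^2)=O(X)$. By \eqref{count2} with $m=\pi\pi'^2$, the terms with $\pi\ne\pi'$ give $O(X^{3/5}(\sum|c_\pi|)^2)=O(X^{4/5})$.
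\end{proof}

\subsection{Splitting off a small prime}
Fix $D\ge2$, and let $X$ be large in terms of $D$. We introduce three functions.
\begin{itemize}
\item $\Psi$ is a weight with $0\le\Psi\le1$ and $\Psi=1$ on $[1/D,D]$.
\item $\rho(n)$ is $0$ if $\pi^2\mid n$ for some $\pi$ with $\N(\pi)\le D$, and is $1$ otherwise.
\item $\theta(n)=\ell^{-1}\sum_{q\mid n}1$, where $q$ runs over the primes with $X^\delta\le\N(q)\le X^{\eta/2}$, and $\ell=\sum_q\N(q)^{-1}$.
\end{itemize}
By Mertens' theorem, $\ell=\log(\eta/2\delta)+o(1)$. We fix $\delta=\delta(D)>0$ so small that $\ell\ge D$.

We claim that, with an implied constant independent of $D$,
\begin{equation}\label{approx}
\sum_{n\in\cM}w\Bigl(\frac{\N(n)}X\Bigr)\Bigl(\mu^2(n)-\Psi\Bigl(\frac{\N(n)}X\Bigr)\rho(n)\theta(n)\Bigr)^2\ll\frac XD.
\end{equation}
Indeed, $|\mu^2-\Psi\rho\theta|\le|\mu^2-\rho|+|1-\Psi|+|1-\theta|$. By \eqref{count3}, the first term contributes $\ll\sum_{\N(\pi)>D}X\N(\pi)^{-2}\ll X/D$. The second vanishes unless $\N(n)<X/D$ or $\N(n)>DX$, so it also contributes $O(X/D)$. For the third, \eqref{count1} gives
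\[
\sum_{n\in\cM}w\Bigl(\frac{\N(n)}X\Bigr)(1-\theta(n))^2=c_wX\Bigl(\frac1{\ell^2}\sum_{q,q'}\frac1{\N(\operatorname{lcm}(q,q'))}-1\Bigr)+O(X^\eta),
\]
and the double sum is at most $\ell^2+\ell$. This proves \eqref{approx}.

Let $V=w\Psi$, which is a weight. By Lemma \ref{lem-L2}, \eqref{approx} and the Cauchy--Schwarz inequality,
\begin{equation}\label{reduced}
\cE(X)=\re\sum_{n\in\cM^*}V(\N(n)/X)\rho(n)\theta(n)P_\phi(n)+O(XD^{-1/2}),
\end{equation}
again with a constant independent of $D$.

\subsection{Completing the proof}
As $D$ is arbitrary, it suffices to show that the sum in \eqref{reduced} is $o(X)$ for each fixed $D$. Constants may now depend on $D$. We can extend the sum to $\cM$, because there are $O(X^{1/3})$ cubes in its range and each contributes $O(X^{3/5})$. Next,
\[
\rho(n)\theta(n)=\sum_{r\mid n}\lambda_r,
\]
where $\lambda_{qd^2}=\mu(d)/\ell$ for $q$ as above and $d\mid\prod_{\N(\pi)\le D}\pi$, and $\lambda_r=0$ for all other $r$. For large $X$, these coefficients satisfy the conditions of Theorem \ref{thm-H}. Also $\sum_r|\lambda_r|/\N(r)\ll1$.

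A smooth dyadic partition of unity gives
\[
P_\phi(n)=\frac1{\log X}\sum_{Y}Y^{-1/2}\sum_m\Lambda(m)\chi_n(m)U_Y(\N(m)/Y),
\]
where $Y$ runs over the powers of $2$ in $[1,2X^v]$ and the $U_Y$ are weights, uniformly in $X$ and $Y$. By Theorem \ref{thm-H}, the terms with $Y\ge X^{1/4}$ contribute $O(X^{1-\delta/2+\eps})$. In the remaining terms $\N(m)\ll X^{1/4}$. There the non-cubes $m$ contribute $O(X^{\eta+3/8})$, by reciprocity and \eqref{count2}. The cubes contribute $O(X/\log X)$, by \eqref{count3} and the convergence of $\sum_{m\text{ cube}}\Lambda(m)\N(m)^{-1/2}$. This proves \eqref{goal}, and with it Theorem \ref{thm-main}. \qed

\section{Proof of Theorem \ref{thm-H}}\label{sec-H}

Both types of sums in Vaughan's identity are covered by the next proposition. Note that the variable $m$ in it carries no coefficient.

\begin{prop}\label{prop-S}
Let $1\le A,C,Q,T\le X^2$, let $U,V$ be weights, and let $\nu$ be primary. For complex numbers $\alpha_a,\beta_b,\xi_c$ of modulus at most $1$, put
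\[
S=\sum_{a\sim A}\sum_b\sum_{c\sim C}\alpha_a\beta_b\xi_c\sum_{\substack{m\\ cm\equiv\nu\bmod 9}}\chi_{ab}(cm)\,U\Bigl(\frac{\N(ab)}Q\Bigr)V\Bigl(\frac{\N(cm)}T\Bigr).
\]
Let $B=Q/A$ and $K=1+CQ/T$. Then
\[
S\ll X^\eps\bigl(Q^{1/3}T+(QT\Delta)^{1/2}\bigr),
\]
where $\Delta$ is either of
\[
\Delta_1=B+(QA)^{1/2}CK,\qquad\Delta_2=C\bigl(BK+(QAK)^{1/2}\bigr).
\]
\end{prop}

We shall take $(Q,T)=(X,Y)$ or $(Q,T)=(Y,X)$. Since $X^{1/4}\le Y\le X^{6/5}$, in both cases $Q^{1/3}T\le X^{23/24}Y^{1/2}$. So $S$ satisfies the bound \eqref{Hbound} as soon as
\begin{equation}\label{need}
\min(\Delta_1,\Delta_2)\ll X^{1-\delta}.
\end{equation}

\subsection{Type I sums}

\begin{lem}\label{lem-I}
Let $\xi_c\ll\log X$ be supported on $c\sim C$, where $1\le C\le YX^{\eta-1}$. Then $H(\xi*1)$ satisfies the bound \eqref{Hbound}.
\end{lem}

\begin{proof}
Write $n=ab$ with $a=r$. Restrict $a$ to a range $a\sim A$, with $X^\delta\le A\le X^\eta$, and to a class modulo $9$. Let $\beta$ be the indicator function of the inverse class, so that it detects the condition $n\in\cM$. Once the class $\nu$ of $cm$ modulo $9$ is fixed, we have a sum $S$ with $(Q,T)=(X,Y)$ and with the two weights interchanged. Here $C\ll X^{1/5}$ and $K\ll X^\eta$. Hence
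\[
\Delta_1\ll X^{1-\delta}+X^{7/10+3\eta/2}\ll X^{1-\delta}.\qedhere
\]
\end{proof}

\subsection{Type II sums}

\begin{lem}\label{lem-II}
Let $\alpha_a,\beta_b\ll\log X$ be supported on elements of norm $O(X^{1-\eta})$. Then $H(\alpha*\beta)$ satisfies the bound \eqref{Hbound}.
\end{lem}

\begin{proof}
This time write $n=cm$ with $c=r$. By reciprocity, $\chi_n(ab)=\chi_{ab}(cm)$. After splitting $a,b,c$ into dyadic ranges, we have sums $S$ with $(Q,T)=(Y,X)$ and $\nu=1$. By symmetry we may suppose that $a$ has the shorter range. In a non-empty sum we then have
\[
Y\ll X^{6/5-2\eta},\quad A\ll X^{3/5-\eta},\quad B\ll X^{1-\eta},\quad C\le X^\eta,\quad K\ll X^{1/5-\eta}.
\]
If $A\le X^{2/5}$, then
\[
\Delta_1\ll X^{1-\eta}+X^{4/5-\eta}\cdot X^\eta\cdot X^{1/5-\eta}\ll X^{1-\eta}.
\]
If $A>X^{2/5}$, then $B\ll X^{4/5-2\eta}$, and
\[
\Delta_2\ll X^\eta\bigl(X^{1-3\eta}+X^{1-2\eta}\bigr)\ll X^{1-\eta}.
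\]
In either case \eqref{need} holds.
\end{proof}

\subsection{Combining the estimates}
Write $\mu=\mu_1+\mu_2$ and $\Lambda=\Lambda_1+\Lambda_2$, where $\mu_1,\Lambda_1$ are the restrictions to norms at most $X^{1/5}$. Vaughan's identity \cite[\S13.4]{IK} is
\[
\Lambda=\Lambda_1+\mu_1*\log\N-\mu_1*\Lambda_1*1+\mu_2*(\Lambda_2*1).
\]
We have $H(\Lambda_1)=0$, because $Y\ge X^{1/4}$. In the last term both factors are supported on norms greater than $X^{1/5}$. So only norms $O(YX^{-1/5})=O(X^{1-\eta})$ occur in $H$, and Lemma \ref{lem-II} applies.

In the second term write $\log\N(m)=\log(Y/\N(c))+\log(\N(cm)/Y)$, where $c$ is the argument of $\mu_1$. The second and third terms then become $O(\log X)$ sums $H(\xi*1)$, with weight $U(t)$ or $U(t)\log t$, in which $\xi_c\ll\log X$ is supported on a range $c\sim C$ with $1\le C\le X^{2/5}$. If $C\le YX^{\eta-1}$ we use Lemma \ref{lem-I}. Otherwise $\N(m)\ll Y/C<X^{1-\eta}$, and we use Lemma \ref{lem-II}. This proves Theorem \ref{thm-H}, given Proposition \ref{prop-S}. \qed

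\section{Estimate of $S$}\label{sec-S}

The following lemma takes the place of the cubic large sieve.

\begin{lem}\label{lem-bilinear}
Let $M,R_1,R_2\ge1$ and $R=R_1R_2$. If $|\beta_b|\le1$ and $|\sigma_{x,y}|\le1$, then
\[
\sum_{\N(b)\le M}\ \sum_{\substack{\N(x)\le R_1\\ \N(y)\le R_2}}\beta_b\,\sigma_{x,y}\,\chi_b(xy^2)\ll(MR)^{1/2+\eps}\bigl(M+M^{1/2}R\bigr)^{1/2}.
\]
\end{lem}

\begin{proof}
We may restrict $xy^2$ to one class modulo $9$. By the Cauchy--Schwarz inequality and reciprocity, the square of the modulus of the sum is
\[
\ll M\sum_{x,y,x',y'}\Bigl|\sum_{\N(b)\le M}\chi_n(b)\Bigr|,\qquad n=xy^2(x'y'^2)^2.
\]
Here $n\equiv(xy^2)^3\equiv1\bmod 9$. By \eqref{lindelof}, the terms in which $n$ is not a cube give $O(M^{3/2+\eps}R^{2+\eps})$.

Now $n=(xy')(x'y)^2y'^3$ is a cube exactly when $xy'$ and $x'y$ have the same cube-free part $t$. Both products have norm at most $R$, so the number of possibilities for the pair $(xy',x'y)$ is
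\[
\ll\sum_{\N(t)\le R}(R/\N(t))^{2/3}\ll R.
\]
By the divisor bound, these terms give $O(M^2R^{1+\eps})$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-S}]
\emph{Step 1: passing to primitive characters.}
Let $s$ be the product of the prime powers $\pi^j\,\|\,ab$ with $j\ge2$. Write $a=s_1a_0$ and $b=s_2b_0$, where $s_1s_2=s$ and $a_0b_0$ is square-free and prime to $s$. Let $\psi$, of conductor $f$, be the primitive character inducing $\chi_s$. Then
\[
\chi_{ab}(m)=(\psi\chi_{a_0b_0})(m)\sum_{d\mid(m,s)}\mu(d).
\]
Both $d$ and $f$ are square-free divisors of the square-full element $s$, so $df\mid s$.

Fix $s_1,s_2,d$, replace $m$ by $dm$, and rename $a_0,b_0$ as $a,b$. We keep the letters $\alpha,\beta,\xi$ for coefficients of modulus at most $1$, into which we absorb factors that depend on just one of $a,b,c$. The corresponding part of $S$ is
\[
S'=\sum_{\substack{a,b,\ c\sim C\\(a,b)=1}}\alpha_a\beta_b\xi_c\,\chi_{ab}(c)\,U\Bigl(\frac{\N(abs)}Q\Bigr)\sum_{\substack{m\\ cdm\equiv\nu\bmod9}}(\psi\chi_{ab})(m)V\Bigl(\frac{\N(cdm)}T\Bigr).
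\]
Now $\alpha$ and $\beta$ are supported on square-free elements prime to $s$ with
\[
\N(a)\ll A':=A/\N(s_1),\qquad\N(b)\ll B':=B/\N(s_2),
\]
and $\psi\chi_{ab}$ is primitive modulo $abf$.

\smallskip
\emph{Step 2: Poisson summation.}
By Lemma \ref{lem-poisson}, the sum over $m$ equals
\begin{equation}\label{dual}
\frac{T\,(\psi\chi_{ab})(9)\,g(\psi\chi_{ab})}{\N(cd)\N(abf)^{1/2}}\sum_{k\in\ring}\overline{\psi\chi_{ab}}(k)\,\ec\Bigl(\frac{kz}9\Bigr)\widetilde V\Bigl(\frac{T\N(k)}{\N(abcdf)}\Bigr),
\end{equation}
where $abcdfz\equiv\nu\bmod 9$. The term $k=0$ vanishes unless $a=b=f=1$, and then $s$ is a cube of norm $O(Q)$. Summed over $c$ and over all $s_1,s_2,d$, these terms contribute $O(X^\eps Q^{1/3}T)$ to $S$.

Let $S''$ be the contribution of the terms $k\ne0$ to $S'$, and put
\[
K'=\frac{CQ\,\N(df)}{T\,\N(s)}\le K.
\]
Since $\N(ab)\asymp Q/\N(s)$, the argument of $\widetilde V$ is $\asymp\N(k)/K'$. By \eqref{decay}, we may discard the terms with $\N(k)>X^\eps K'$, at a total cost of $O(1)$ in $S$. The factor in front of the sum in \eqref{dual} has modulus
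\[
\asymp\Bigl(\frac T{C\,\N(d)K'}\Bigr)^{1/2}\le\Bigl(\frac T{CK'}\Bigr)^{1/2}.
\]

\smallskip
\emph{Step 3: separating the variables.}
By \eqref{twisted} and reciprocity,
\[
g(\psi\chi_{ab})=g(\psi)\cdot\psi(a)\chi_a(f)g(\chi_a)\cdot\psi(b)\chi_b(f)g(\chi_b)\cdot\overline{\chi_b}(a).
\]
The Gauss sums are absorbed into $\alpha$ and $\beta$, and only the factor $\overline{\chi_b}(a)$ remains. It vanishes when $(a,b)\ne1$, so we can drop the condition $(a,b)=1$.

Write $k=u(\sqrt{-3})^jh$, with $u$ a unit and $h$ primary. We fix $u$, $j$ and the classes of $a,b,c,h$ modulo $9$, in $O(\log X)$ ways. Then $\ec(kz/9)$ is constant.

Finally, apply Mellin inversion to $t^{-1/2}U(t)$ on the imaginary axis, and to $\widetilde V(t)$ on the line with real part $\eps$. Both transforms are integrable on these lines, the second by \eqref{decay}. All norms are $X^{O(1)}$, so this separates the variables in the two smooth factors at a cost of $X^{O(\eps)}$. We arrive at
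\begin{equation}\label{S-W}
S''\ll X^\eps\Bigl(\frac T{CK'}\Bigr)^{1/2}\sup|W|,\qquad
W=\sum_{a,b,c,h}\alpha_a\beta_b\xi_c\kappa_h\,\overline{\chi_b}(a)\,\chi_{ab}(c)\,\overline{\chi_{ab}}(h).
\end{equation}
The supremum is over coefficients of modulus at most $1$ supported on $\N(a)\ll A'$, $\N(b)\ll B'$, $\N(c)\ll C$ and $\N(h)\le X^\eps K'$. We may assume that these ranges are non-empty.

\smallskip
\emph{Step 4: two ways of grouping the variables.}
The factors in $W$ which involve $b$ are
\[
\beta_b\,\chi_b\bigl(c\,(ah)^2\bigr).
\]
Apply Lemma \ref{lem-bilinear} with $x=c$ and $y=ah$. The remaining factors, summed over $ah=y$, are $O(X^\eps)$ by the divisor bound. Since $B^{1/2}A=(QA)^{1/2}$, we get
\[
W\ll X^\eps(A'B'CK')^{1/2}\bigl(B+B^{1/2}ACK\bigr)^{1/2}=X^\eps(A'B'CK'\Delta_1)^{1/2}.
\]
Alternatively, fix $c$. The factors which involve $a$ are
\[
\alpha_a\chi_a(c)\,\chi_{bh}(a^2).
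\]
Apply Lemma \ref{lem-bilinear} with $bh$ in place of $b$, and with $x=1$ and $y=a$. Using the divisor bound again, and summing trivially over $c$, we get
\[
W\ll X^\eps C(A'B'K')^{1/2}\bigl(BK+(BK)^{1/2}A\bigr)^{1/2}=X^\eps(A'B'CK'\Delta_2)^{1/2}.
\]

As $A'B'=Q/\N(s)$, it follows from \eqref{S-W} that
\[
S''\ll X^\eps(QT\Delta)^{1/2}\,\N(s)^{-1/2}.
\]
For each $s$ there are $O(X^\eps)$ choices of $s_1,s_2,d$. The sum of $\N(s)^{-1/2}$ over the square-full $s$ of norm $O(Q)$ is $O(\log X)$. This proves the proposition.
\end{proof}

\section{Non-vanishing at the central point}\label{sec-nv}

We deduce Corollary \ref{cor} in the usual way. Let $J$ be a smooth, real, even function supported in $(-\frac35,\frac35)$ with $\int J=1$, and let $\phi=(\widehat J\,)^2$. Then $\phi\ge0$, $\phi(0)=1$, and $\phat$ is supported in $(-\frac65,\frac65)$. Taking $J$ close to the constant $\frac56$ on its interval, we can arrange that $\phat(0)=\int J^2\le\frac56+\eps$. Choose $w$ with $w\ge1$ on $[0,1]$ and $\int_0^\infty w\le1+\eps$.

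If $L(\frac12,\chi)=0$, then $Z_\phi(\chi)\ge1$, while $Z_\phi(\chi)\ge0$ for every $\chi\in\sF_3'$. So Theorem \ref{thm-main} gives
\[
\#\{\chi\in\sF_3':\N(\cond\chi)\le X,\ L(\tfrac12,\chi)=0\}\le\bigl(\tfrac56+\eps+o(1)\bigr)\sA_{\sF_3'}(X).
\]
Formula \eqref{size} holds with any Schwartz function in place of $w$. Comparing $w$ with a smooth minorant of the indicator function of $[0,1]$, we see that for large $X$
\[
\sA_{\sF_3'}(X)\le(1+2\eps)\,\#\{\chi\in\sF_3':\N(\cond\chi)\le X\}.
\]
Letting $\eps\to0$ proves the corollary. \qed

\end{document}
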